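\documentclass[reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\cX}{\mathcal{X}}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\sgn}{sgn}

\title[Blowup for the $\alpha$-patch model]{Blowup for all large data and a sharp regularity threshold for the one-dimensional $\alpha$-patch model}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We study the equation $\partial_tu=(\Lambda^{-\alpha}u)\partial_xu-\nu\Lambda^\beta u$ on the line, for $0<\alpha<1$ and supercritical dissipation $0\le\beta<1-\alpha$. Dong and Li proved blowup for a class of odd data that are nonnegative on a half-line. We show that neither symmetry nor sign is needed: blowup follows from one scale invariant inequality between the $L^\infty$ and $L^p$ norms of the data. For $\nu=0$ every nonzero solution blows up; we bound the lifespan with the optimal constant and show that the singularity is of type I. For $\nu,\beta>0$ we find the exact size, in a one-sided critical H\"older seminorm, up to which all solutions are global. The main tool is a Riccati inequality that holds along every characteristic.
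\end{abstract}
\maketitle

\section{Introduction}

This paper concerns the one-dimensional $\alpha$-patch model
\begin{equation}\label{main}
\partial_tu=v\,\partial_xu-\nu\Lambda^\beta u,\qquad v=\Lambda^{-\alpha}u,\qquad u(0)=u_0,
\end{equation}
on $\R$, with $\Lambda=(-\partial_{xx})^{1/2}$, $0<\alpha<1$ and $\nu\ge0$. It is an analogue of the active scalars that lie between the 2D Euler and surface quasi-geostrophic equations. At $\alpha=0$ it is the fractal Burgers equation, for which see \cite{ADV,KNS}.

Dong and Li \cite{DL} proved that \eqref{main} is globally wellposed if $\nu>0$ and $1-\alpha\le\beta\le2$. For $0\le\beta<1-\alpha$ they proved blowup when $u_0\in C_c^\infty$ is odd, is nonnegative on $(0,\infty)$, and satisfies
\begin{equation}\label{DLcond}
\int_0^\infty \frac{u_0(x)}{x^{\delta-\alpha}}\,dx\ge C_{\alpha,\beta,\delta,\nu}(1+\|u_0\|_1)
\quad\text{for some } 2\alpha<\delta<2(1-\beta).
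\end{equation}
For $\nu=0$, Do, Hoang, Radosz and Xu \cite{DHRX} gave a proof of blowup by following particles, and Hoang and Radosz \cite{HR} constructed a lower barrier which turns into a cusp. All three works use odd data with a sign, so that the flow compresses toward a fixed point. Symmetry has been removed for some other models. Silvestre and Vicol \cite{SV} did so for the C\'ordoba--C\'ordoba--Fontelos equation \cite{CCF}, whose velocity has an odd kernel. Preston and Washabaugh \cite{PW} showed that all nontrivial solutions of the Wunsch equation blow up, using a pointwise inequality of Bauer, Kolev and Preston \cite{BKP}.

We treat arbitrary data in the wellposedness class of \cite{DL}. Throughout,
\[
0\le\beta<1-\alpha,\qquad \sigma=1-\alpha-\beta,\qquad \cX=L^p\cap H^k,
\]
where $1<p<1/\alpha$ and $k>\max\{2,\frac{1/p-1/2}{1/p-\alpha}\}$ is an integer. We write $T^*$ for the lifespan of the solution with data $u_0\in\cX$, and $v_0=\Lambda^{-\alpha}u_0$. Our results are the next three theorems.

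\begin{thm}[Blowup for all large data]\label{thm1}
There is $C=C(\alpha,\beta,p)$ with the following property. Let $\nu\ge0$ and $0\ne u_0\in\cX$, and put $M=\|u_0\|_\infty$ and $L=(\|u_0\|_p/M)^p$. If
\begin{equation}\label{large}
M\ge C\nu L^\sigma,
\end{equation}
then $T^*\le CL^{1-\alpha}/M$.
\end{thm}

The length $L$ is at most the measure of the support of $u_0$, and it does not change when $u_0$ is multiplied by a constant. Thus every nonzero profile blows up once its amplitude is large. Without dissipation \eqref{large} is no restriction, and more is true.

\begin{thm}[Every inviscid solution blows up]\label{thm2}
Let $\nu=0$ and $0\neq u_0\in\cX$. Then
\begin{equation}\label{life}
T^*\le\frac{2}{(1-\alpha)\max_x\partial_xv_0}<\infty,
\end{equation}
and the constant $2/(1-\alpha)$ cannot be lowered, even for $u_0\in C_c^\infty$. Moreover,
\begin{equation}\label{typeI}
-\frac{2}{(1-\alpha)t}\le\partial_xv(t,x)\le\frac{2}{(1-\alpha)(T^*-t)},\qquad 0<t<T^*,\ x\in\R,
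\end{equation}
and $\limsup_{t\uparrow T^*}(T^*-t)\max_x\partial_xv(t,x)\ge1/(1-\alpha)$.
\end{thm}

For $\nu,\beta>0$ the seminorms
\[
[u]_\sigma^+=\sup_{x\in\R,\ \rho>0}\frac{u(x+\rho)-u(x-\rho)}{2\rho^\sigma},\qquad
[u]_\sigma=\max\{[u]_\sigma^+,[-u]_\sigma^+\}
\]
are invariant under the scaling of \eqref{main}. The equation has the singular steady state $u_*(x)=\nu A_*|x|^\sigma\sgn x$, where
\[
A_*=\frac{2^{\alpha+\beta}}{1-\alpha-\beta}\cdot
\frac{\Gamma(\frac{3-\beta}2)\,\Gamma(\frac{\alpha+2\beta}2)}{\Gamma(\frac\beta2)\,\Gamma(\frac{3-\alpha-2\beta}2)}.
\]

\begin{thm}[Sharp threshold for global regularity]\label{thm3}
Let $\nu>0$ and $0<\beta<1-\alpha$.
\begin{itemize}
\item[a)] If $u_0\in\cX$ and $[u_0]_\sigma^+\le\nu A_*$, then $T^*=\infty$.
\item[b)] For every $A>A_*$ there is $u_0\in C_c^\infty$ with $[u_0]^+_\sigma\le\nu A$ and $T^*<\infty$.
\item[c)] There is $C=C(\alpha,\beta)$ such that, if $u_0\in\cX$ and $[u_0]_\sigma\ge C\nu$, then at least one of the solutions with data $\pm u_0$ blows up. If $u_0$ is even, both do.
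\end{itemize}
\end{thm}

By a), the data $Mg(x/L)$ with a fixed profile $g$ give global solutions when $M\le c_g\nu L^\sigma$. So \eqref{large} is optimal up to the constant. Part a) also allows arbitrarily steep descents, so the choice of sign in c) cannot be avoided. We do not decide the fate of each datum that lies between these conditions, and we do not describe the profile of the singularity.

The blowup proof in \cite{DL} rests on a weighted inequality for odd functions, obtained by the Mellin transform as in \cite{CCF}. It is suggested in \cite[Remark 1.4]{DL} that the parity assumption might be removable. We prove two inequalities of this kind, with different weights and without parity. Write $x^{[\gamma]}=|x|^\gamma\sgn x$, and let $d_\alpha|x|^{\alpha-1}$ be the kernel of $\Lambda^{-\alpha}$. For $\beta>0$ put $\mu=\min\{\alpha,\beta\}$ and
\begin{equation}\label{phi}
\phi(x)=\frac{(1+x^2)^{\frac{\alpha-1}2}}{x+x^{[1-\beta]}},\qquad
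W(x)=\begin{cases}|x|^{\beta-\alpha-2},&|x|\le1,\\ |x|^{-3-\mu},&|x|>1.\end{cases}
\end{equation}

\begin{prop}[Weighted inequalities without parity]\label{prop1}
Let $h\in C_b^2(\R)$ and $h(0)=0$. Then
\begin{equation}\label{ineq1}
d_\alpha\int_\R x^{[\alpha-2]}\,h\,\Lambda^\alpha h'\,dx\ge\frac12h'(0)^2.
\end{equation}
If $0<\beta<1-\alpha$, then for some $c=c(\alpha,\beta)>0$,
\begin{equation}\label{ineq2}
\int_\R\phi\,h\,\Lambda^\alpha h'\,dx\ge c\int_\R Wh^2\,dx.
\end{equation}
\end{prop}

Since there is no parity assumption, we may take $h=v(x+\cdot)-v(x)$ at any point $x$. For $\nu=0$, \eqref{ineq1} then becomes the pointwise inequality
\begin{equation}\label{ric0}
(\partial_t-v\partial_x)\partial_xv\ge\frac{1-\alpha}2(\partial_xv)^2.
\end{equation}
Inequality \eqref{ineq2} gives a version of \eqref{ric0} at each length scale, in which any supercritical dissipation is absorbed without using a norm of the solution. We prove the proposition by a ground state substitution, in the spirit of the proof of fractional Hardy inequalities in \cite{FLS}.

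Theorem \ref{thm3} a) uses a one-sided form of the modulus of continuity method of Kiselev, Nazarov and Volberg \cite{KNV}. Singular steady states play a similar role in chemotaxis; see \cite{BKZ}. Part b) is a barrier argument, as in \cite{HR}. The barrier which shows that \eqref{life} is sharp is modeled on the explicit solution of Elgindi's fundamental model \cite{E}.

Section \ref{sec2} contains the comparison principle and the proof of Theorem \ref{thm3} a). Section \ref{sec3} collects the lemmas needed for Section \ref{sec4}, where we prove Proposition \ref{prop1} and the blowup criteria. Section \ref{sec5} shows that the two explicit constants are sharp.

\subsection*{Notations}
We write $a\lesssim b$ for $a\le Cb$. Unless stated otherwise, $C$ depends only on the exponents. The space $C^m_b$ consists of the $C^m$ functions that are bounded together with their derivatives up to order $m$. For $0<s<1$,
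\[
\Lambda^sf(x)=\int_\R (f(x)-f(y))J^s(x-y)\,dy,\qquad J^s(z)=c_s|z|^{-1-s}.
\]
Replacing $J^s$ by $J^s_\eps=(\min\{J^s,1/\eps\}-\eps)_+$ defines $\Lambda^s_\eps$. The kernel $J^s_\eps$ is even, Lipschitz, compactly supported and nonincreasing in $|z|$, and it increases to $J^s$ as $\eps\downarrow0$.

Fix an even $\chi\in C_c^\infty(-2,2)$ which equals $1$ on $[-1,1]$ and is nonincreasing on $[0,\infty)$. The letters $N,Q$ denote dyadic numbers, $P_{\le N}$ is the Fourier multiplier with symbol $\chi(\xi/N)$, and $P_N=P_{\le N}-P_{\le N/2}$.

\section{Local and global regularity}\label{sec2}

If $f$ is odd and $x>0$, then
\begin{align}
\Lambda^sf(x)&=c_s\int_0^\infty(f(x)-f(y))\,\ell_s(x,y)\,dy+\frac{2c_s}{s}\frac{f(x)}{x^s},\label{odd1}\\
\Lambda^{-\alpha}f(x)&=d_\alpha\int_0^\infty f(y)\,\ell_{-\alpha}(x,y)\,dy,\label{odd2}
\end{align}
where $\ell_s(x,y)=|x-y|^{-1-s}-(x+y)^{-1-s}>0$. We take these formulas as definitions whenever they converge, and we extend functions on $(0,\infty)$ oddly.

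\begin{lem}\label{powers}
Let $0<s<1$ and $-2<\gamma\le1$. Then $\Lambda^sx^{[\gamma]}=m_s(\gamma)x^{[\gamma-s]}$ for $x\neq0$, where
\[
m_s(\gamma)=2^s\frac{\Gamma(1+\frac\gamma2)\,\Gamma(\frac{1+s-\gamma}2)}{\Gamma(\frac{1-\gamma}2)\,\Gamma(1+\frac{\gamma-s}2)}.
\]
We have $m_s(1)=m_s(s-2)=0$, and $m_s$ is positive and strictly decreasing on $[0,1)$. For $0\le\gamma<1-\alpha$ we have $\Lambda^{-\alpha}x^{[\gamma]}=x^{[\gamma+\alpha]}/m_\alpha(\gamma+\alpha)$. Finally, if $f$ is odd and $0\le\gamma<2$, then
\begin{equation}\label{symbol}
|f|+|xf'|\lesssim|x|^{-\gamma}\quad\Longrightarrow\quad|\Lambda^sf|\lesssim|x|^{-\gamma-s}.
\end{equation}
\end{lem}

\begin{proof}
The two identities are the classical formulas for the Fourier transform of $x^{[\gamma]}$, continued analytically in $\gamma$. The zeros of $m_s$ come from the poles of the denominator. Substituting $y\mapsto1/y$ for $y>1$ in \eqref{odd1} gives
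\[
m_s'(\gamma)=c_s\int_0^1(y^{s-1-\gamma}-y^\gamma)\,\ell_s(1,y)\log y\,dy<0,\qquad 0\le\gamma\le1.
\]
For \eqref{symbol}, rescale to $x=1$ and use $\ell_s(1,y)=O(y)$ as $y\to0$.
\end{proof}

For $\beta>0$ the lemma gives $A_*=m_\alpha(1-\beta)m_\beta(\sigma)/\sigma$. Hence
\begin{equation}\label{steady}
v_*:=\Lambda^{-\alpha}u_*=\frac{\nu\, m_\beta(\sigma)}{\sigma}\,x^{[1-\beta]},\qquad v_*u_*'=\nu\Lambda^\beta u_*.
\end{equation}

We use the local theory of Dong and Li.

\begin{thm}[{\cite[Theorem 2.2]{DL}}]\label{local}
For $u_0\in\cX$, equation \eqref{main} has a unique maximal solution $u\in C([0,T^*),\cX)$. If $T^*<\infty$, then $\int_0^{T^*}\|\partial_xv\|_\infty\,dt=\infty$.
\end{thm}

Since $k\ge3$ and $|x|^{\alpha-1}\in L^1+L^{p'}$, we have $u,v\in C_tC_b^2$ and $\partial_tu\in C_tH^2\subset C_tC^1_b$. The functions $u$, $v$, $\partial_xu$, $\partial_xv$ tend to zero as $|x|\to\infty$, locally uniformly in time. Define
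\[
U(t,x,\rho)=\tfrac12\big(u(t,x+\rho)-u(t,x-\rho)\big),
\]
and define $V$ from $v$ in the same way, so that $V=\Lambda^{-\alpha}_\rho U$. An integration by parts gives
\begin{equation}\label{vx}
\partial_xv(t,x)=e_\alpha\int_0^\infty U(t,x,\rho)\rho^{\alpha-2}\,d\rho,\qquad e_\alpha=2(1-\alpha)d_\alpha.
\end{equation}
In particular $\|\partial_xv\|_\infty\lesssim\|u\|_\infty^\alpha\|\partial_xu\|_\infty^{1-\alpha}$. The maximum principle for $u$ and for $\partial_xu$ then yields $\|u(t)\|_\infty\le\|u_0\|_\infty$ and
\begin{equation}\label{onesided}
\|\partial_xv(t)\|_\infty\le C(u_0)\exp\Big((1-\alpha)\int_0^t\max_x\partial_xv(s,x)\,ds\Big).
\end{equation}
So the solution continues as long as $\partial_xv$ is bounded from above.

\begin{lem}[One-sided comparison]\label{compare}
Assume $\beta>0$ or $\nu=0$, and let $0\le t_0<T<T^*$. Let $\omega\in C^1([t_0,T]\times(0,\infty))$ satisfy $0<\omega\le C(1+\rho)$ for some $C$, and $\partial_\rho\omega>0$. Assume that $\omega/\rho\to\infty$ as $\rho\to0$ and $\omega\to\infty$ as $\rho\to\infty$, uniformly in $t$. Suppose that $U\le\omega$ at time $t_0$, and that
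\begin{equation}\label{super}
\partial_t\omega\ge\Omega\,\partial_\rho\omega-\nu\Lambda^\beta\omega\qquad\text{wherever }\omega\le\|u_0\|_\infty.
\end{equation}
Here either $\Omega=\Lambda^{-\alpha}\omega$, or $\Omega(t,\rho)$ is a function such that $V<\Omega$ for $t\in[t_0,T]$. Then $\sup_{x\in\R,\,\rho>0}U/\omega<1$ for each $t\in(t_0,T]$.
\end{lem}

\begin{proof}
With $\bar V=\frac12(v(x+\rho)+v(x-\rho))$, equation \eqref{main} gives
\[
\partial_tU=\bar V\partial_xU+V\partial_\rho U-\nu\Lambda^\beta_\rho U.
\]
The ratio $U/\omega$ tends to zero, uniformly in $t$, as $(x,\rho)$ leaves compact subsets of $\R\times(0,\infty)$. Thus $R(t)=\sup U/\omega$ is continuous.

Suppose $R(t_1)=1$. On the compact set where the supremum is attained we have $\partial_xU=0$ and $\partial_\rho U=\partial_\rho\omega$, and $\nu\Lambda_\rho^\beta U\ge\nu\Lambda^\beta\omega$ by \eqref{odd1}. Also $V<\Omega$ there; if $\Omega=\Lambda^{-\alpha}\omega$, this follows from \eqref{odd2}, because $U\le\omega$ and $U$ is bounded. Hence $\partial_t(U/\omega)<0$ on that set. It follows that $R<1$ just after $t_1$ if $t_1<T$, and that $R>1$ just before $t_1$ if $t_1>t_0$. As $R(t_0)\le1$, the function $R$ is less than $1$ just after $t_0$ and cannot return to $1$.
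\end{proof}

\begin{proof}[Proof of Theorem \ref{thm3} a)]
Suppose $T^*<\infty$. By \eqref{steady}, Lemma \ref{compare} applies with $\omega=u_*$. So $U\le\theta u_*(\rho)$ at time $t_0=T^*/2$, for some $\theta\in(0,1)$. We apply the lemma three more times, starting from $t_0$.

For $\omega=B\rho^\gamma$ and $\Omega=\theta v_*$, condition \eqref{super} follows from
\begin{equation}\label{gam}
\theta\,m_\beta(\sigma)/\sigma\le m_\beta(\gamma)/\gamma.
\end{equation}
First take $\gamma=\sigma$ and $B=\theta\nu A_*$, so that $\Omega=\Lambda^{-\alpha}\omega$. We obtain $U\le\theta u_*$, and therefore $V<\theta v_*$, on $[t_0,T^*)$.

Next, \eqref{gam} holds for some $\gamma_1\in(\sigma,1-\alpha)$. Choose $B_1$ with $U\le B_1\rho^{\gamma_1}$ at time $t_0$. This bound persists, and so $V<B_1'\rho^{\gamma_1+\alpha}$ on $[t_0,T^*)$, where $B_1'=B_1/m_\alpha(\gamma_1+\alpha)$.

Finally, fix $\gamma_2\in(1-\alpha,1)$, and take $\omega=B_2\rho^{\gamma_2}$ and $\Omega=B_1'\rho^{\gamma_1+\alpha}$. Now \eqref{super} reads
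\[
\gamma_2B_1'\rho^{\gamma_1-\sigma}\le\nu\, m_\beta(\gamma_2)\qquad\text{whenever }B_2\rho^{\gamma_2}\le\|u_0\|_\infty.
\]
For large $B_2$ this holds, and $U\le\omega$ at time $t_0$. Hence $U\le\min\{B_2\rho^{\gamma_2},\|u_0\|_\infty\}$ on $[t_0,T^*)$. By \eqref{vx}, $\partial_xv$ is bounded from above, which contradicts \eqref{onesided} and Theorem \ref{local}.
\end{proof}

\section{Auxiliary lemmas}\label{sec3}

Let $G(x)=(1+x^2)^{(\alpha-1)/2}$. The first lemma is classical; see \cite{Lieb}.

\begin{lem}\label{bubble}
The function $\psi=\Lambda^\alpha G$ is a positive multiple of $(1+x^2)^{-(1+\alpha)/2}$, and $\int\psi=1/d_\alpha$.
\end{lem}

\begin{proof}
Put $I=\int_0^\pi(\sin b)^{\alpha-1}db$. The substitution $x=\tan a$, $y=\tan b$ gives
\[
\int_\R\frac{|x-y|^{\alpha-1}}{(1+y^2)^{\frac{1+\alpha}2}}\,dy=(\cos a)^{1-\alpha}\int_{-\pi/2}^{\pi/2}|\sin(a-b)|^{\alpha-1}db=I\,G(x),
\]
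and also $\int(1+y^2)^{-(1+\alpha)/2}dy=I$.
\end{proof}

Next comes the ground state substitution. Let $K_\eps=-(J^\alpha_\eps)'$. This kernel is odd, bounded and compactly supported, and $0\le K_\eps(z)\lesssim z^{-2-\alpha}$ for $z>0$, uniformly in $\eps$.

\begin{lem}\label{ground}
Let $h\in C_b^2$. Assume either that $h(0)=0$, $g=G$, and $f$ is $x$ or $x+x^{[1-\beta]}$; or that $f=1$ and $g$ is a Schwartz function. Put $q=h/f$. Then
\begin{align*}
&\int gq\,\Lambda_\eps^\alpha h'\,dx-\frac12\int q^2\big(g\Lambda^\alpha_\eps f'-f\Lambda^\alpha_\eps g'\big)\,dx\\
&\qquad=\frac14\iint K_\eps(x-y)\big(f(x)g(y)-f(y)g(x)\big)\big(q(x)-q(y)\big)^2dx\,dy.
\end{align*}
\end{lem}

\begin{proof}
In the first case $|q|\le C_h(1+|x|)^{-1}$, and so in both cases the integrals below converge absolutely. For locally absolutely continuous $F$ we have $\Lambda_\eps^\alpha F'=\|J^\alpha_\eps\|_1F'+K_\eps*F$. The first term contributes to the left-hand side a multiple of
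\[
\int\Big(gqh'-\frac12q^2(gf'-fg')\Big)dx=\frac12\int\Big(\frac{gh^2}f\Big)'dx=0,
\]
since $gh^2/f$ is continuous at $0$ and vanishes at $\pm\infty$. Because $K_\eps$ is odd, the second term contributes
\[
\iint K_\eps(x-y)g(x)f(y)\Big(q(x)q(y)-\frac12q(x)^2-\frac12q(y)^2\Big)dx\,dy.
\]
Symmetrizing in $x$ and $y$ gives the identity.
\end{proof}

In the next two lemmas $\beta>0$. The weight $\phi$ in \eqref{phi} is odd and integrable, it is positive and strictly decreasing on $(0,\infty)$, and
\begin{equation}\label{phibd}
|\phi|+|x\phi'|\lesssim\min\{|x|^{\beta-1},|x|^{\alpha-2}\}\le|x|^{-1}.
\end{equation}

\begin{lem}\label{dual}
Let $h\in C_b^2$ with $h(0)=0$, and let $s\in\{\alpha,\alpha+\beta\}$. Then
\[
\Big|\int\phi\,\Lambda^sh\,dx\Big|^2\lesssim\int Wh^2\,dx.
\]
\end{lem}

\begin{proof}
Splitting the integral at $|y|=|x|/2$, and using \eqref{phibd} and $\phi\in L^1$, we find $|\Lambda^s_\eps\phi(x)|\lesssim|x|^{-1-s}$ uniformly in $\eps$. Since $s<1$ and $|h|\le C_h\min\{1,|x|\}$, we may let $\eps\to0$ in $\int\phi\Lambda^s_\eps h=\int h\Lambda_\eps^s\phi$. By the Cauchy--Schwarz inequality, it remains to show that $(\Lambda^s\phi)^2/W\in L^1$.

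By \eqref{symbol} and \eqref{phibd}, $|\Lambda^s\phi|\lesssim\min\{|x|^{\beta-1-s},|x|^{\alpha-2-s}\}$. For $|x|\le1$ this gives
\[
(\Lambda^s\phi)^2/W\lesssim|x|^{\alpha+\beta-2s}\le|x|^{-\alpha-\beta},
\]
which is integrable because $\beta<1-\alpha$. For $|x|>1$ and $s=\alpha+\beta$ it gives the bound $|x|^{-1-2\beta+\mu}\le|x|^{-1-\beta}$.

For $|x|>1$ and $s=\alpha$ we use that $\Lambda^\alpha x^{[\alpha-2]}=0$ away from the origin. The difference $\phi-x^{[\alpha-2]}$ is $O(|x|^{\alpha-2-\beta})$ at infinity and $O(|x|^{\alpha-2})$ at zero, with the corresponding bounds on its derivative. So \eqref{symbol} applies to it with $\gamma=2-\alpha+\frac34\mu<2$. Hence $|\Lambda^\alpha\phi|\lesssim|x|^{-2-3\mu/4}$, and $(\Lambda^\alpha\phi)^2/W\lesssim|x|^{-1-\mu/2}$.
\end{proof}

For bounded $u$ and $r>0$ define
\[
a_r[u](x)=r^{\alpha-1}\int u(x+rz)\phi(z)\,dz=\int_0^\infty\big(u(x+\rho)-u(x-\rho)\big)\,r^{\alpha-2}\phi(\rho/r)\,d\rho.
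\]
This quantity measures the velocity gradient at scale $r$.

\begin{lem}\label{wiener}
Let $u\in L^p\cap C_b^1$. Then $a_r[u]\to\frac2{e_\alpha}\partial_x\Lambda^{-\alpha}u$ pointwise as $r\to0$, and
\[
\|P_Nu\|_\infty\lesssim N^{\alpha-1}\|a_{1/N}[u]\|_\infty.
\]
\end{lem}

\begin{proof}
The kernel $r^{\alpha-2}\phi(\rho/r)$ is at most $\rho^{\alpha-2}$ and converges to it, so the limit follows from \eqref{vx}. Since $\phi$ is strictly decreasing on $(0,\infty)$, we have $\int_0^\infty\phi(z)\sin(\xi z)\,dz>0$ for $\xi>0$. Thus $\hat\phi$ vanishes only at the origin. By Wiener's lemma there is $F\in L^1$ such that $P_1u=F*a_1[u]$ for all $u$. Now rescale.
\end{proof}

\begin{lem}\label{comm}
Let $u\in\cX$, $v=\Lambda^{-\alpha}u$, and $S_N=\sum_Q\min\{N,Q\}^{1-\alpha}\|P_Qu\|_\infty$. Then
\[
\|P_{\le N}(v\partial_xu)-v\,\partial_xP_{\le N}u\|_\infty\lesssim N^{\alpha-1}S_N^2.
\]
\end{lem}

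\begin{proof}
By scaling and translation, it suffices to bound $\int\eta hu'$ by $CS_1^2$, where $\eta$ is the kernel of $P_{\le1}$ and $h=v-v(0)$. Let $u_1=P_{\le1}u$, $u_2=u-u_1$ and $v_j=\Lambda^{-\alpha}u_j$. Bernstein's inequalities give
\[
\|u_1'\|_\infty+\|v_1'\|_\infty+\|u_2\|_\infty+\|v_2\|_{C^\alpha}\lesssim S_1.
\]
Thus $h_1=h-v_2$ satisfies $|h_1|\lesssim S_1(1+|x|)$ and $|h_1'|\lesssim S_1$. Write
\[
\int\eta hu'=\int\eta hu_1'-\int(\eta h_1)'u_2+\int\eta v_2\Lambda^\alpha v_2'.
\]
The first two terms are $O(S_1^2)$. Apply Lemma \ref{ground} to $v_2$ with $f=1$ and $g=\eta$. Since $\|\eta(\cdot+z)-\eta\|_1\lesssim|z|$, the third term is bounded by
\[
CS_1^2\Big(\sup_\eps\|\Lambda_\eps^\alpha\eta'\|_1+\int|z|^{-1-\alpha}\min\{1,|z|^{2\alpha}\}\,dz\Big)\lesssim S_1^2.\qedhere
\]
\end{proof}

\section{Finite time singularities}\label{sec4}

\begin{proof}[Proof of Proposition \ref{prop1}]
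Apply Lemma \ref{ground} with $g=G$. For both choices of $f$ the function $f/G$ is increasing, so the double integral is nonnegative. Now let $\eps\to0$. We have $Gq\in L^1$, and $\Lambda_\eps^\alpha h'\to\Lambda^\alpha h'$ uniformly. The function $fq^2$ is bounded, and $\Lambda_\eps^\alpha G'\to\psi'$ in $L^1$ because $G'\in W^{1,1}$. Finally $|\Lambda^\alpha_\eps f'|\lesssim|x|^{-\alpha-\beta}$, which is integrable against $Gq^2$. Therefore
\begin{equation}\label{gs}
\int\frac Gf\,h\,\Lambda^\alpha h'\,dx\ge\frac12\int\frac{G\Lambda^\alpha f'-f\psi'}{f^2}\,h^2\,dx.
\end{equation}
By Lemma \ref{bubble}, $-f\psi'\ge0$.

Take $f=x$, replace $h$ by $h(r\,\cdot)$, and divide by $r^2$. This gives
\[
\int(r^2+x^2)^{\frac{\alpha-1}2}\,\frac{h\,\Lambda^\alpha h'}{x}\,dx\ge\frac12\int(-x\psi'(x))\Big(\frac{h(rx)}{rx}\Big)^2dx.
\]
Since $\int(-x\psi')=1/d_\alpha$, dominated convergence as $r\to0$ proves \eqref{ineq1}.

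Take $f=x+x^{[1-\beta]}$, so that $G/f=\phi$. By \cite[Lemma 3.3]{DL},
\[
\Lambda^\alpha|x|^{-\beta}=2^\alpha\frac{\Gamma(\frac{1-\beta}2)\Gamma(\frac{\alpha+\beta}2)}{\Gamma(\frac\beta2)\Gamma(\frac\sigma2)}|x|^{-\alpha-\beta},
\]
so $\Lambda^\alpha f'$ is a positive multiple of $|x|^{-\alpha-\beta}$. The weight on the right of \eqref{gs} is thus at least $c|x|^{\beta-\alpha-2}$ for $|x|\le1$, and at least $c(|x|^{-3-\beta}+|x|^{-3-\alpha})$ for $|x|>1$. This is \eqref{ineq2}.
\end{proof}

Let $D_t=\partial_t-v\partial_x$ be the derivative along the characteristics $\dot X=-v(t,X)$. They exist on all of $[0,T^*)$, and one passes through each point.

\begin{proof}[Proof of Theorem \ref{thm2}]
Fix $(t,x)$ and let $h(z)=v(t,x+z)-v(t,x)$. Then $\Lambda^\alpha h'(z)=\partial_xu(t,x+z)$. Differentiating \eqref{vx}, we get
\[
D_t\partial_xv(t,x)=(1-\alpha)d_\alpha\int z^{[\alpha-2]}h\,\Lambda^\alpha h'\,dz,
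\]
so \eqref{ineq1} gives \eqref{ric0}. Integrating \eqref{ric0} along characteristics, forward and backward in time, gives \eqref{typeI}, and the upper bound also holds at $t=0$. The function $v_0$ is not identically zero and vanishes at $\pm\infty$, so $\max\partial_xv_0>0$. This proves \eqref{life}.

Suppose that $\max_x\partial_xv\le\kappa/(T^*-t)$ near $T^*$, with $\kappa<1/(1-\alpha)$. Then \eqref{onesided} gives $\|\partial_xv\|_\infty=O((T^*-t)^{-\kappa(1-\alpha)})$, which contradicts Theorem \ref{local}. The sharpness of \eqref{life} is proved in Section \ref{sec5}.
\end{proof}

In the presence of dissipation we work with $a_r(t,x)=a_r[u(t)](x)$.

\begin{prop}\label{riccati}
Let $\nu\ge0$ and $0<\beta<1-\alpha$. There is $C=C(\alpha,\beta)$ such that for all $r>0$, $x\in\R$ and $0\le t<T^*$,
\begin{equation}\label{twosided}
-C\nu r^{-\beta}-\min\Big\{\|a_r(0)\|_\infty,\frac Ct\Big\}\le a_r(t,x)\le C\nu r^{-\beta}+\frac C{T^*-t}.
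\end{equation}
The last term is zero if $T^*=\infty$.
\end{prop}

\begin{proof}
The function $r^{\alpha-1}u(t,rx)$ solves \eqref{main} with viscosity $\nu r^{-\beta}$, so we may take $r=1$. With $h$ as above,
\[
a_1=\int\phi\,\Lambda^\alpha h,\qquad D_ta_1=\int\phi\,h\,\Lambda^\alpha h'-\nu\int\phi\,\Lambda^{\alpha+\beta}h.
\]
Put $Z=\int Wh^2$. By \eqref{ineq2} and Lemma \ref{dual}, $D_ta_1\ge cZ-C\nu Z^{1/2}$ and $a_1^2\lesssim Z$. Young's inequality now gives
\[
D_ta_1\ge c_0(a_1^2-C_0^2\nu^2)
\]
with positive constants $c_0,C_0$ that depend only on $\alpha$ and $\beta$.

Follow a characteristic. The function $b=a_1-C_0\nu$ satisfies $b'\ge c_0b^2$ wherever $b\ge0$, and it is finite until $T^*$. Hence $b(t)\le1/(c_0(T^*-t))$. The function $\tilde b=-a_1-C_0\nu$ satisfies $\tilde b'\le-c_0\tilde b^2$ wherever $\tilde b\ge0$. Hence $\tilde b(t)\le\min\{\tilde b(0)_+,1/(c_0t)\}$.
\end{proof}

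Combining \eqref{twosided} with Lemma \ref{wiener}, we obtain
\begin{equation}\label{LP}
\|P_Nu(t)\|_\infty\lesssim\nu N^{-\sigma}+N^{\alpha-1}\Big(\frac1{T^*-t}+\min\Big\{\|a_{1/N}(0)\|_\infty,\frac1t\Big\}\Big).
\end{equation}

\begin{rem}
Summing \eqref{LP} against $\min\{1,N|x-y|\}$ gives a bound whose constant does not depend on the data:
\[
|u(t,x)-u(t,y)|\lesssim\nu|x-y|^\sigma+\Big(\frac1t+\frac1{T^*-t}\Big)|x-y|^{1-\alpha}.
\]
Also, \eqref{twosided} at $t=0$ is a blowup criterion: $T^*<\infty$ as soon as $a_r[u_0](x)>C\nu r^{-\beta}$ at one point and one scale. For $\beta>0$ it contains the criterion \eqref{DLcond}. Indeed, if $u_0$ is odd and nonnegative on $(0,\infty)$, then $a_r[u_0](0)\gtrsim r^{\alpha-2}\int_r^{2r}u_0$. So $T^*=\infty$ forces $\int_0^\infty u_0x^{\alpha-\delta}dx\lesssim\nu+\|u_0\|_1$ for all $\alpha\le\delta<2-\beta$.
\end{rem}

\begin{proof}[Proof of Theorem \ref{thm3} c)]
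If both solutions are global, the upper bound in \eqref{twosided} gives $\|a_r[u_0]\|_\infty\lesssim\nu r^{-\beta}$ for all $r$. By Lemma \ref{wiener}, $\|P_Nu_0\|_\infty\lesssim\nu N^{-\sigma}$, and hence $[u_0]_\sigma\lesssim\nu$. The last assertion holds because \eqref{main} is invariant under $u(t,x)\mapsto-u(t,-x)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm1}]
Assume first that $\beta>0$; this also covers the case $\nu=0$. The function $M^{-1}u(L^{1-\alpha}t/M,Lx)$ solves \eqref{main} with viscosity $\nu L^\sigma/M$. So if the theorem fails, there are solutions $u^n$, $n\ge2$, with
\[
\|u_0^n\|_\infty=\|u_0^n\|_p=1,\qquad\nu_n\le1/n,\qquad T_n^*>n.
\]

\emph{Step 1: the solutions flatten.} Let $x_n\in\R$ be arbitrary, and let $g\in L^p\cap L^\infty$ be the weak-$*$ limit in $L^\infty$ of a subsequence of $u_0^n(x_n+\cdot)$. Since $\phi\in L^1$, \eqref{twosided} gives $a_r[g]\le0$ for all $r$. The same holds for every mollification $\tilde g$ of $g$. By Lemma \ref{wiener}, $\Lambda^{-\alpha}\tilde g$ is nonincreasing. It vanishes at $\pm\infty$, because $p<1/\alpha$. Hence $g=0$. As the points $x_n$ were arbitrary,
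\begin{equation}\label{flat0}
\|P_{\le1}u_0^n\|_\infty\to0,\qquad\|a_r[u_0^n]\|_\infty\to0\quad\text{for each }r>0.
\end{equation}
By \eqref{LP} and dominated convergence in the sum over $N>1$,
\begin{equation}\label{flat1}
\|u^n(t)-P_{\le1}u^n(t)\|_\infty\to0\qquad\text{for each }t\in(0,1].
\end{equation}

\emph{Step 2: values persist along characteristics.} We drop the index $n$; no constant in this step depends on it. For $0<t\le1$, \eqref{LP} and the maximum principle give
\begin{equation}\label{LP2}
\|P_Qu(t)\|_\infty\lesssim\min\{1,\,Q^{-\sigma}+Q^{\alpha-1}/t\}.
\end{equation}
Let $X$ be a characteristic, $b(t)=u(t,X(t))$ and $b_N(t)=(P_{\le N}u)(t,X(t))$. By Lemma \ref{comm},
\begin{equation}\label{bN}
|b_N'|\lesssim N^{\alpha-1}S_N^2+\sum_{Q\le N}Q^\beta\|P_Qu\|_\infty.
\end{equation}
From \eqref{LP2} we have $S_1\lesssim\log(2/t)$, and so
\begin{equation}\label{pers1}
|b_1(t)-b_1(0)|\lesssim t^{1/2},\qquad 0<t\le1.
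\end{equation}
Next let $N\ge2$, $t_N=N^{-\beta}$ and $t\in[t_{2N},t_N]$. Then \eqref{LP2} gives
\[
\|P_Qu\|_\infty\lesssim Q^{-\sigma}\ \ (Q>N),\qquad\|P_Qu\|_\infty\lesssim\min\{1,N^\beta Q^{\alpha-1}\}\ \ (Q\le N).
\]
Consequently $|b-b_N|\lesssim N^{-\sigma}$ and $S_N\lesssim N^\beta\log N$, and the sum in \eqref{bN} is $O(N^{\beta^2/(1-\alpha)})$. Put $\kappa=\beta\sigma/(1-\alpha)\in(0,\sigma)$. Then
\[
|b_N'|\lesssim N^{\beta-\sigma}(\log N)^2+N^{\beta-\kappa}\lesssim N^{\beta-\kappa}\quad\text{on }[t_{2N},t_N].
\]
Thus $|b(t_N)-b(t_{2N})|\lesssim N^{-\kappa}$. Summing over the dyadic scales above $N$, we get
\begin{equation}\label{pers2}
|b(t_N)-b(0)|\lesssim N^{-\kappa}.
\end{equation}

\emph{Step 3: conclusion.} Start $X$ at a point where $|u_0^n|=1$. By \eqref{pers1} and \eqref{pers2},
\[
1\le CN^{-\kappa}+\|u^n(t_N)-P_{\le1}u^n(t_N)\|_\infty+CN^{-\beta/2}+\|P_{\le1}u_0^n\|_\infty.
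\]
Let $n\to\infty$, using \eqref{flat0} and \eqref{flat1}, and then let $N\to\infty$. This is a contradiction.

It remains to treat $\beta=0$ and $\nu>0$. Here $u(t)=e^{-\nu t}\tilde u((1-e^{-\nu t})/\nu)$, where $\tilde u$ is the inviscid solution. We have shown that its lifespan satisfies $\tilde T\le C_1L^{1-\alpha}/M$. If $M\ge2C_1\nu L^{1-\alpha}$, then $\nu\tilde T\le\frac12$, and $T^*=-\nu^{-1}\log(1-\nu\tilde T)\le2\tilde T$.
\end{proof}

\section{Sharpness of the constants}\label{sec5}

Both examples use the following data. Let $\omega$ be odd and continuous, and increasing and concave on $[0,\infty)$. Let $u_0$ be the convolution of $\omega\chi(\cdot/R)$ with a standard even mollifier which is nonincreasing in $|x|$. Then $u_0\in C_c^\infty$ is odd and nonnegative on $(0,\infty)$, and
\begin{equation}\label{data}
u_0(x+\rho)-u_0(x-\rho)\le2\omega(\rho),\qquad x\in\R,\ \rho>0.
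\end{equation}
Indeed, $(\omega\chi(\cdot/R))'\le\omega'$, and $\omega'$ is even and nonincreasing in $|x|$. This gives \eqref{data} for $\omega\chi(\cdot/R)$, and mollification preserves it.

\begin{proof}[Proof that \eqref{life} is sharp]
Let $0<\eps<\min\{\alpha,1-\alpha\}$. With $\kappa>0$ to be chosen, set
\[
\omega(t,\rho)=\frac{\eps}{e_\alpha}\,\frac{\rho^{1-\alpha+\eps}}{(\lambda(t)+\rho^\eps)^2},\qquad\lambda(t)=1-\kappa t,\qquad 0\le t<1/\kappa.
\]
The ratio $\rho\,\partial_\rho\omega/\omega$ decreases in $\rho$ from $1-\alpha+\eps$ to $1-\alpha-\eps$. So $\omega$ is increasing and concave in $\rho$, and it has the limits required in Lemma \ref{compare}. Also
\begin{equation}\label{prim}
e_\alpha\int_\rho^\infty\omega(t,y)y^{\alpha-2}\,dy=\frac1{\lambda+\rho^\eps}.
\end{equation}
Write the kernel in \eqref{odd2} as
\[
d_\alpha\ell_{-\alpha}(\rho,y)=e_\alpha\rho\,y^{\alpha-2}\mathbf 1_{y>\rho}+\rho^{\alpha-1}E(y/\rho).
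\]
Here $E$ is locally integrable on $[0,\infty)$ and $E(z)=O(z^{\alpha-4})$ at infinity. Since $\omega(t,y)\le\omega(t,\rho)\max\{1,y/\rho\}$, we obtain
\[
\Lambda^{-\alpha}\omega\le\frac\rho{\lambda+\rho^\eps}+C\rho^\alpha\omega\le(1+C_\alpha\eps)\frac{\rho}{\lambda+\rho^\eps}.
\]
On the other hand $\partial_t\omega=2\kappa\omega/(\lambda+\rho^\eps)$. So \eqref{super} holds with $\nu=0$ if
\[
\kappa=\tfrac12(1+C_\alpha\eps)(1-\alpha+\eps).
\]
Construct $u_0$ from $\omega(0,\cdot)$ as above. By Lemma \ref{compare}, \eqref{vx} and \eqref{prim}, we have $\partial_xv\le1/\lambda(t)$ for $t<\min\{T^*,1/\kappa\}$. Hence $T^*\ge1/\kappa$. By Fatou's lemma and \eqref{prim}, $\partial_xv_0(0)\ge1-\eps$ if $R$ is large and the mollifier is narrow. Therefore $T^*\max\partial_xv_0\ge(1-\eps)/\kappa$, which tends to $2/(1-\alpha)$ as $\eps\to0$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm3} b)]
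After rescaling time and amplitude, we may assume $\nu=1$. Constants may now depend on $A$. Let $g=Ax^{[\sigma]}\chi$, and write $\mathcal E[w]=(\Lambda^{-\alpha}w)\partial_xw-\Lambda^\beta w$.

\emph{Step 1: a family of barriers.} Let $0<\lambda\le1$ and $w_0=Ax^{[\sigma]}-\lambda\sgn x$. Consider $x>0$ such that $s:=\lambda/(Ax^\sigma)\le1$. By Lemma \ref{powers}, $\kappa:=m_\alpha(1-\beta)/m_\alpha(\alpha)<1$ and $m_\beta(0)>m_\beta(\sigma)$. Therefore
\[
\Lambda^{-\alpha}w_0=\frac{Ax^{1-\beta}}{m_\alpha(1-\beta)}(1-\kappa s),\qquad
\Lambda^\beta w_0\le Am_\beta(\sigma)x^{\sigma-\beta}(1-\kappa s).
\]
It follows that
\[
\mathcal E[w_0]\ge4c_1x^{\sigma-\beta},\qquad 4c_1:=Am_\beta(\sigma)(1-\kappa)\Big(\frac A{A_*}-1\Big)>0.
\]
The function $g-Ax^{[\sigma]}$ vanishes on $[-1,1]$ and is $O(|x|^\sigma)$. By \eqref{odd1} and \eqref{odd2}, its images under $\Lambda^{-\alpha}$ and $\Lambda^\beta$ are $O(x)$ on $(0,\frac12]$. Adding it to $w_0$ thus changes $\mathcal E$ there by $O(x^\sigma)$. Fix $x_1\le\frac12$, independent of $\lambda$, so that this change is at most $c_1x^{\sigma-\beta}$ on $(0,x_1]$.

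Fix a smooth odd nondecreasing $\zeta$ with $\zeta=0$ on $[0,x_1/2]$ and $\zeta=1$ on $[x_1,\infty)$, and consider
\[
w=g-\lambda\sgn x-\tau\zeta,\qquad0\le\tau\le1.
\]
On $(0,x_1]$ the functions $\zeta'$, $\Lambda^\beta\zeta$ and $\Lambda^{-\alpha}\zeta$ are $O(x)$, and $\Lambda^{-\alpha}w$ is bounded uniformly in $\lambda$ and $\tau$. So the term $\tau\zeta$ changes $\mathcal E$ there by $O(\tau x^\sigma)$. Hence there is $\tau_1\in(0,1]$, independent of $\lambda$, such that for $\tau\le\tau_1$,
\begin{equation}\label{inner}
\partial_xw\ge0,\quad\mathcal E[w]\ge2c_1x^{\sigma-\beta}\ge2c_1(\lambda/A)^\vartheta\qquad\text{if }0<x\le x_1,\ Ax^\sigma\ge\lambda.
\end{equation}
Here $\vartheta=\max\{0,1-\beta/\sigma\}<1$. There is also $C_1$, independent of $\lambda$ and $\tau$, such that
\begin{equation}\label{outer}
\frac{\|g\|_\infty x^\alpha}{m_\alpha(\alpha)}|\partial_xw|+|\Lambda^\beta w|\le C_1\qquad\text{on }[x_1,2].
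\end{equation}

\emph{Step 2: comparison.} Let $B=C_1+c_1+1$ and $\tau(t)=Bt$, and let $\lambda(t)$ solve
\[
\dot\lambda=-c_1(\lambda/A)^\vartheta,\qquad\lambda(0)=\lambda_0\le\min\{1,A\}.
\]
Then $\lambda$ reaches zero at a finite time $t_1$, and we choose $\lambda_0$ so small that $Bt_1\le\tau_1$. Let $u_0$ be a mollification of $g$ as above, with $\|u_0-g\|_\infty<\lambda_0$. By \eqref{data}, $[u_0]_\sigma^+\le A$. The solution stays odd, and nonnegative on $(0,\infty)$, by \cite[Lemma 4.1]{DL}. By \eqref{odd2} and the maximum principle, $|v|\le\|g\|_\infty x^\alpha/m_\alpha(\alpha)$ for $x>0$.

Suppose $T^*>t_1$. We claim that $u>w$ for $x>0$ and $0\le t<t_1$. This is true at $t=0$. Since $u\ge0$, it can fail only where $g(x)\ge\lambda(t)$, which is a compact subset of $(0,2)$. So if the claim is false, there is a first contact point $(t,x)$, and $Ax^\sigma\ge\lambda(t)$ there. At this point \eqref{odd1} and \eqref{odd2} give
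\[
\partial_tw\ge\partial_tu\ge v\,\partial_xw-\Lambda^\beta w,\qquad v\ge\Lambda^{-\alpha}w.
\]
If $x\le x_1$, then \eqref{inner} yields $\partial_tw\ge\mathcal E[w]\ge2|\dot\lambda|$, whereas $\partial_tw\le|\dot\lambda|$. If $x>x_1$, then \eqref{outer} yields $\partial_tw\ge-C_1$, whereas $\partial_tw\le c_1-B<-C_1$. The claim follows.

Letting $t\uparrow t_1$, we find $u(t_1,x)\ge Ax^\sigma$ for $0<x<x_1/2$. This is impossible, because $u(t_1,\cdot)$ is Lipschitz and vanishes at the origin. Hence $T^*\le t_1$.
\end{proof}

\begin{thebibliography}{99}

\bibitem{ADV} N. Alibaud, J. Droniou and J. Vovelle, \emph{Occurrence and non-appearance of shocks in fractal Burgers equations}, J. Hyperbolic Differ. Equ. 4 (2007), 479--499.

\bibitem{BKP} M. Bauer, B. Kolev and S. C. Preston, \emph{Geometric investigations of a vorticity model equation}, J. Differential Equations 260 (2016), 478--516.

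\bibitem{BKZ} P. Biler, G. Karch and J. Zienkiewicz, \emph{Large global-in-time solutions to a nonlocal model of chemotaxis}, Adv. Math. 330 (2018), 834--875.

\bibitem{CCF} A. C\'ordoba, D. C\'ordoba and M. A. Fontelos, \emph{Formation of singularities for a transport equation with nonlocal velocity}, Ann. of Math. 162 (2005), 1377--1389.

\bibitem{DHRX} T. Do, V. Hoang, M. Radosz and X. Xu, \emph{One-dimensional model equations for hyperbolic fluid flow}, Nonlinear Anal. 140 (2016), 1--11.

\bibitem{DL} H. Dong and D. Li, \emph{On a one-dimensional $\alpha$-patch model with nonlocal drift and fractional dissipation}, Trans. Amer. Math. Soc. 366 (2014), 2041--2061. Numbering as in arXiv:1207.0957.

\bibitem{E} T. M. Elgindi, \emph{Finite-time singularity formation for $C^{1,\alpha}$ solutions to the incompressible Euler equations on $\R^3$}, Ann. of Math. 194 (2021), 647--727.

\bibitem{FLS} R. L. Frank, E. H. Lieb and R. Seiringer, \emph{Hardy--Lieb--Thirring inequalities for fractional Schr\"odinger operators}, J. Amer. Math. Soc. 21 (2008), 925--950.

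\bibitem{HR} V. Hoang and M. Radosz, \emph{A note on singularity formation for a nonlocal transport equation}, arXiv:1908.09424.

\bibitem{KNS} A. Kiselev, F. Nazarov and R. Shterenberg, \emph{Blow up and regularity for fractal Burgers equation}, Dyn. Partial Differ. Equ. 5 (2008), 211--240.

\bibitem{KNV} A. Kiselev, F. Nazarov and A. Volberg, \emph{Global well-posedness for the critical 2D dissipative quasi-geostrophic equation}, Invent. Math. 167 (2007), 445--453.

\bibitem{Lieb} E. H. Lieb, \emph{Sharp constants in the Hardy--Littlewood--Sobolev and related inequalities}, Ann. of Math. 118 (1983), 349--374.

\bibitem{PW} S. C. Preston and P. Washabaugh, \emph{Global existence and blowup for geodesics in universal Teichm\"uller spaces}, arXiv:1603.07061.

\bibitem{SV} L. Silvestre and V. Vicol, \emph{On a transport equation with nonlocal drift}, Trans. Amer. Math. Soc. 368 (2016), 6159--6188.

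\end{thebibliography}

\end{document}
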